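# Honest Confidence Intervals for Causal Peer Influence in Homophilous Social Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Guarantees for estimating social influence by controlling for estimated latent locations assume that the network model is correct. We remove that assumption. From one network on $n$ nodes and two waves of behavior, we construct a confidence interval for the influence coefficient that has its nominal coverage at every sample size, for every graphon, and under arbitrary latent homophily. The same interval shrinks to a point if the network happens to follow a stochastic block model or a smooth latent distance model with average degree of order $d=o(\sqrt n)$. Its length is $O_P(d/\sqrt n)$ for block models, down to bounded degree and whether or not the communities can be recovered. The same bound holds for distance models once $d$ grows like a power of $n$. A matching lower bound shows that neither this rate nor the threshold $\sqrt n$ can be improved.

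## 1 Introduction: Separating Influence from Homophily without Trusting the Network Model

Friends behave alike, and there are two familiar explanations. They may influence one another, or they may have become friends because they already shared the traits that drive their behavior. The difference matters to anyone planning an intervention, since only influence carries a change from one person to the next. Shalizi and Thomas (2011) showed that the two explanations are generically confounded when the shared traits are unobserved.

McFowland and Shalizi (2023) proposed recovering those traits from the network and controlling for them in a regression. Their main theorems make the resulting bias exponentially small under a dense, well-separated block model, and polynomially small under a latent distance model. Nath, Warren and Paul (2022) extended the approach to random dot product graphs. Chang and Paul (2024) and Hayes and Levin (2026) obtained limiting distributions under low-rank and related models. These guarantees are asymptotic, and they require the network to belong to the assumed class. McFowland and Shalizi list as essential that the model is exactly right, that its type is known, and that the number of blocks or the link function is known. They also ask for error bounds at finite $n$.

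In this paper we drop those three assumptions and obtain a finite-sample guarantee. We give a single confidence interval with three properties.

1. It is *honest*: it has the stated coverage under every graphon (Theorem 1).
2. It shrinks under both of McFowland and Shalizi's model classes whenever $d=o(\sqrt n)$, without being told anything about the model (Theorems 2 and 3).
3. No honest interval can have length of smaller order than $\min(1,d/\sqrt n)$ (Theorem 4).

In a block model of bounded degree, protection against every form of latent homophily therefore still permits the rate $n^{-1/2}$. To our knowledge, these are the first shrinking intervals for influence in a single network that are valid over all graphons.

Section 2 gives the setting. Section 3 constructs the interval and states the results. Section 4 discusses related work and limitations, and §5 contains the proofs.

## 2 Setting and Assumptions

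Node $i\in\{1,\dots,n\}$ has a latent location $C_i$, a baseline behavior $Y_i\in\mathbb R$, and an unobserved term $U_i\in\mathbb R$. We call $(C_i,Y_i,U_i)$ its *attributes*. They are i.i.d. across nodes, with any joint law, and $F$ is the law of $C_i$. Given the attributes, the ties $A_{ij}=A_{ji}$, $i<j$, are independent Bernoulli variables with means $p(C_i,C_j)$, where $p$ is any symmetric measurable function into $[0,1]$. There are no self-ties.

Let $N_i=\sum_jA_{ij}$, and let $\bar Y_i=N_i^{-1}\sum_jA_{ij}Y_j$, with $\bar Y_i=0$ if $N_i=0$. Behavior in the next wave is
$$Y_i'=\beta\bar Y_i+U_i. \tag{1}$$
We observe $(A,Y,Y')$ and want to learn $\beta$. Let $\mathcal P_n$ be the class of all such models.

### 2.1 Discussion on the General Setting

The structural equation of McFowland and Shalizi is the case $U_i=\alpha_0+\alpha_1Y_i+\gamma_1^TC_i+\gamma_2^TX_i+\epsilon_i$. We allow $U_i$ to depend on location and baseline behavior in any way. Ties may even depend on $Y_i$ and $U_i$ directly, since these can be coordinates of $C_i$.

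We do require the baseline to be an attribute of the node, so it must precede the operation of influence. This takes the place of their assumption that a node's network-irrelevant attributes are conditionally independent of its neighbors' behavior. In a longer panel we use the first transition.

Coverage needs nothing more. To study length, we call a sequence of models *regular* if the following hold.

- The coefficient $\beta$ and the law of $(C,Y,U)$ are fixed, $Y$ and $U$ have moments of all orders, and $\mathrm{Var}(Y\mid C)>0$ almost surely.
- We have $p=\rho w$, where $w$ is a fixed function into $[0,1]$, $\rho=\rho_n\le1$, and $d=n\rho$ is bounded away from zero.
- Writing $Wf(c)=E[w(c,C)f(C,Y)]$, we have $\inf_cW1(c)>0$.

All expected degrees are then of order $d$. The operator $W$ is a self-adjoint contraction on $L^2$ of the law of $(C,Y)$, whose inner product we write as $\langle\cdot,\cdot\rangle$.

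### 2.2 The Latent Communities Setting

In a *block model*, $C$ takes finitely many values, each with positive probability. We impose nothing else. The affinity matrix may be singular or heterophilous, and the communities may be undetectable.

### 2.3 The Continuous Latent Space Setting

A *smooth latent space model* is one that satisfies two conditions.

**(L1)** The support of $F$ is a compact metric space, $w$ is continuous in each argument separately, and distinct points $c$ have distinct profiles $w(c,\cdot)$.

**(L2)** There are open subsets $O,O'$ of that space, with $O$ homeomorphic to, and identified with, an open ball about a point $c_0$ in $\mathbb R^q$, $q\ge0$. On $O\times O'$, every derivative of $w$ in its first argument exists and is bounded. The functions $w_0=w(c_0,\cdot)$ and $w_a=\partial_aw(c_0,\cdot)$, $1\le a\le q$, are linearly independent in $L^2(O',F)$.

These conditions cover distance models $w(c,c')=w_*(|c-c'|)$ on $\mathbb R^q$. It suffices that $w_*$ be continuous, strictly decreasing, and $C^\infty$ on $(0,\infty)$, that $w$ be bounded away from zero on the support of $F$, and that this support have an interior point $c_0$.

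To check (L1), note that $w(c,c)>w(c',c)$ for $c'\ne c$. If the support is unbounded, add a point $\infty$ with $w(\infty,\cdot)=\lim_{x\to\infty}w_*(x)$. To check (L2), let $O$ be a small ball about $c_0$, and let $O'$ be a concentric annulus in the support, at positive distance from $O$. Under reflection through $c_0$, the positive function $w_0$ is even. The functions $w_a(y)=w_*'(|c_0-y|)(c_0-y)_a/|c_0-y|$ are odd and linearly independent.

In particular, Gaussian locations are allowed. Only one patch of the space has to be Euclidean, so locations may also mix discrete and continuous coordinates. Both cases lie outside the theorems of McFowland and Shalizi.

## 3 Control of Confounding

Fix a node $i$, take two disjoint groups of other nodes of equal size, and compute the same summary $h$ of $i$'s neighbors in each group. Given $i$'s attributes, the two values $h_i^1,h_i^2$ are i.i.d. So for any weight $\phi_i\ge0$ determined by those attributes,
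$$E[\phi_ih_i^1h_i^2]=E\big[\phi_i\,(E[h_i^1\mid C_i])^2\big]\ge0. \tag{2}$$
The residual $Y_i'-b\bar Y_i$ is an attribute of $i$ when $b=\beta$. For other $b$, weights built from it can violate the inequality. Violations are easiest to see when $h$ has been controlled for location, in the sense that $E[h_i^1\mid C_i]\approx0$. A poor control only increases the middle expression in (2), so it costs power and leaves validity intact.

To turn this into a test, let $n\ge6$ and $m=\lfloor n/6\rfloor$. Fix six disjoint sets of $m$ nodes: *reference nodes* $K$, *egos* $I$, and four groups of *alters* $J_1,\dots,J_4$. The *reference data* are the baseline behaviors in $K$ and the ties within $K$. Put $D=1+m^{-1}\sum_{k,k'\in K}A_{kk'}$.

A *dictionary* consists of three objects, each of which may depend on the reference data:

- a common rule that gives each alter $j$ a *mark* $T_j$, computed from $Y_j$ and $j$'s ties to $K$;
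- a vector-valued function $H$ of finite multisets of marks;
- a function $L$ such that adding a mark $T$ to any multiset moves $H$ by at most $L(T)$ in Euclidean norm.

For $i\in I$, let $H_i^\ell=H(\{T_j:j\in J_\ell,\ A_{ij}=1\})$.

Given a dictionary, a sign, positive integers $s,\tau$, and a level $\alpha'$, we test a candidate value $b$ as follows. With $\Phi(x)=2+x+x^4\ge1$, put
$$\phi_i=\Phi\Big(\pm\frac{Y_i'-b\bar Y_i}{s(1+|b|)}\Big),\qquad Q_{12}(\theta)=\frac1m\sum_{i\in I}\phi_i\,(\theta^TH_i^1)(\theta^TH_i^2).$$
Define $Q_{34}$ likewise, and let $\hat\theta$ minimize $Q_{34}$ over the unit ball. This is an eigenvector computation. Let $x_j=(\sqrt{\phi_i}A_{ij}L(T_j))_{i\in I}$. We reject $b$ if
$$\Big\|\sum_{j\in J_1\cup J_2}x_jx_j^T\Big\|_F\le\tau D\sqrt n\quad\text{and}\quad mQ_{12}(\hat\theta)<-\tau D\sqrt n\,\frac{\log(e/\alpha')}{\alpha'}. \tag{3}$$
The test is justified by a finite-sample form of (2).

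**Lemma 1.** *Let $\xi_j$, $j\in J_1\cup J_2$, be i.i.d. Let $z$ map finite multisets to $\mathbb R^m$, and suppose that adding a point $\xi$ changes coordinate $i$ of $z$ by at most coordinate $i$ of a vector $x(\xi)$. Put $z^\ell=z(\{\xi_j:j\in J_\ell\})$. For all $\lambda>0$ and $\alpha\in(0,1)$,*
$$\Pr\Big(\Big\|\sum_jx(\xi_j)x(\xi_j)^T\Big\|_F\le\lambda,\ \ (z^1)^Tz^2<-\lambda\,\frac{\log(e/\alpha)}{\alpha}\Big)\le\alpha.$$

Below we define two families of dictionaries, each indexed by an integer $r$. Run (3) for both families, both signs, and all $r,s,\tau\in\{1,\dots,m\}$, at level $\alpha'=2^{-r-s-\tau-2}\alpha$. Let $\mathcal I_n$ be the convex hull of the values that no test rejects.

**Theorem 1.** *For every $n\ge6$ and every model in $\mathcal P_n$, $\Pr(\beta\in\mathcal I_n)\ge1-\alpha$.*

We measure accuracy by $\mathrm{rad}(\mathcal I_n)=\sup_{b\in\mathcal I_n}|b-\beta|$, taken to be zero if $\mathcal I_n$ is empty. The length is at most twice this.

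### 3.1 Control of Confounding with Latent Communities

The first family consists of the *walk dictionaries*. Take disjoint layers $K_0,\dots,K_r\subset K$ of size $m'=\lfloor m/(r+1)\rfloor$. For $j$ outside $K_0,\dots,K_l$, define recursively
$$V_j^0=\frac{Y_j}D\sum_{k\in K_0}A_{jk},\qquad V_j^l=\frac1D\sum_{k\in K_l}A_{jk}V_k^{l-1}.$$
The mark is $T_j=(V_j^0,\dots,V_j^r)$. For a multiset of $S$ marks, $H$ lists the number $S$, the sum of the marks, and
$$D\Big(1-\frac l{rD}\Big)^S,\qquad l=0,\dots,r.$$
We may take $L(T)=1+r+|T|$.

**Theorem 2.** *For every regular sequence of block models with $d=o(\sqrt n)$,*
$$\mathrm{rad}(\mathcal I_n)=O_P(d/\sqrt n).$$

At bounded degree, the same dictionaries make the interval shrink without any structure on the graphon.

**Proposition 1.** *For every regular sequence with $d=O(1)$, $\mathrm{rad}(\mathcal I_n)\to0$ in probability.*

### 3.2 Control of Confounding with Continuous Latent Space

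The second family, the *spectral dictionaries*, uses coarse estimates of location. Put $D_r=rD$. In the network on $K$, delete the ties of nodes whose degree exceeds $D_r$, and call the resulting adjacency matrix $A^\circ$. Take $r$ orthogonal eigenvectors of $A^\circ$ with the largest absolute eigenvalues, scaled to have mean square one. Clip their entries to $[-r,r]$, and call the results $\chi_1,\dots,\chi_r$. Embed alter $j$ at
$$\Big(D_r^{-1}\sum_{k\in K}A_{jk}\chi_l(k)\Big)_{l\le r}.$$
Its *label* is the cell containing this point in the grid of side $r^{-2}$ on $[-1,1]^r$, with one extra label for points outside the cube. Its mark is its label together with $Y_j$, clipped to $[-r,r]$ and rounded down to a multiple of $1/r$. The number $R$ of possible marks depends only on $r$.

For $\omega\in\mathbb Z^R$ and a multiset of marks, let $\zeta_\omega=\prod_T(1+\mathrm i\,\omega_T/D_r)$, where the product runs over the multiset. The vector $H$ lists the real and imaginary parts of
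$$D_r(1+|\omega|)^{-R-1}\,\zeta_\omega\min(1,2/|\zeta_\omega|),\qquad|\omega|\le D_r^{1/(4R)}.$$
Multiplying $\zeta$ by a complex number $z$ with $|z|\ge1$ moves $\zeta\min(1,2/|\zeta|)$ by at most $2|z-1|$. So we may take $L$ to be the constant given by $L^2=4\sum_{\omega\in\mathbb Z^R}(1+|\omega|)^{-2R}$.

**Theorem 3.** *For every regular sequence of smooth latent space models with $d=o(\sqrt n)$, $\mathrm{rad}(\mathcal I_n)\to0$ in probability. If also $d\to\infty$, then for every fixed $M$,*
$$\mathrm{rad}(\mathcal I_n)=O_P\big(d/\sqrt n+d^{-M}\big).$$
*In particular, the rate is $d/\sqrt n$ whenever $d$ is at least a positive power of $n$.*

*Note:* The intervals are nested in $\alpha$. Take the largest $\alpha\in\{1/2,1/3,\dots\}$ whose interval is non-empty, and choose any point of that interval. By Theorem 1, for each integer $k\ge2$ this point lies in the level-$1/k$ interval with probability at least $1-1/k$. It is therefore a point estimator with the rates of Theorems 2 and 3.

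### 3.3 The Limits of Control

The next bound holds at each model separately, so it is not an artifact of a few hard cases.

**Theorem 4.** *Consider any regular sequence whose tie probabilities are bounded away from one. Suppose $U=U^0+\epsilon$, where $\epsilon$ is a non-degenerate centered Gaussian independent of $(C,Y,U^0)$. For each $\eta>0$ there is $c>0$ with the following property. Any confidence set with coverage $1-\alpha$ throughout $\mathcal P_n$ contains both*
$$\beta\quad\text{and}\quad\beta-c\min(1,d/\sqrt n)$$
*with probability at least $1-2\alpha-\eta$ under the given model.*

Thus, for $\alpha<1/2$ and such noise, in both model classes **an honest interval can shrink to a point if and only if $d=o(\sqrt n)$**.

*Note:* Some sparsity is needed even when the model is trusted. The proof also shows that, in a dense block model with such noise, two waves admit no consistent estimator of $\beta$, even if the communities are known. The consistency assertion in McFowland and Shalizi's Theorem 1 therefore cannot hold for a single transition. Hayes and Levin (2024) found the same obstruction in the simultaneous linear-in-means model.

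## 4 Discussion

We have shown that latent locations can be used to sharpen inference about influence without staking its validity on a network model. Theorem 4 quantifies the cost. Its proof shifts $\beta$ by order $d/\sqrt n$ and hides the shift by changing tie probabilities by a relative amount of order $n^{-1/2}$. A procedure reporting shorter intervals must assume away misspecification of that size.

Other approaches weaken the network model in different ways. Johnsson and Moon (2021) and Auerbach (2022) use nonparametric controls in dense networks, and Cristali and Veitch (2022) use black-box embeddings, all with asymptotic guarantees. Jochmans (2023) leaves tie formation unspecified but works with many independent networks. Egami and Tchetgen Tchetgen (2024) require valid negative controls. The bounds of VanderWeele (2011) and Clark (2026) require the analyst to supply limits on the strength of confounding. Closest in spirit are Ver Steeg and Galstyan (2011, 2013), who derive inequalities that no static homophily model can violate. Theirs concern the behavior of a dyad over time and assume time-homogeneous dynamics, whereas (2) concerns a node's neighbors in a single transition.

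Several of our ingredients are borrowed. Inverting a test of the structural residual goes back to Anderson and Rubin (1949). Honest sets that shrink on submodels were studied by Li (1989) and, with sample splitting, by Robins and van der Vaart (2006). Our tests draw their power from the fact that each neighbor counts for less when there are more of them; Lee (2007) and Graham (2008) also exploit variation in group size. The walk marks resemble the peers-of-peers instruments of Bramoullé, Djebbari and Fortin (2009), and balancing against a graphon's eigenfunctions appears in Li and Wager (2022).

Our results have the following limitations.

1. Nodes are i.i.d., ties are undirected and conditionally independent, and the baseline precedes influence. The lower bound concerns two waves.
2. Influence is linear in the neighbors' mean, with a common coefficient.
3. Coverage is uniform, but the constants in the length bounds depend on the model. They are large, and we have not tuned the procedure for practical use.
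4. For smooth latent space models with $d=n^{o(1)}$, we prove shrinkage but do not determine the optimal rate.
5. Models with a free multiplicative degree parameter violate (L2). For them we prove coverage always, but shrinkage only at bounded degree.

## 5 Proofs

We use the Efron–Stein inequality in the following form. If a random vector $Z$ is a function of independent inputs, and $Z_j$ does not depend on input $j$, then $E|Z-EZ|^2\le\sum_jE|Z-Z_j|^2$. For this and the inequalities of Rosenthal, Bernstein and Pinsker, see Boucheron, Lugosi and Massart (2013). Matrices carry the Frobenius norm unless stated otherwise.

### 5.1 Coverage

*Proof of Lemma 1.* On the event in question, $|x(\xi_j)|^2\le\lambda$ for every $j$. We may therefore redefine $z$ to ignore points with $|x(\xi)|^2>\lambda$, and set $x=0$ at those points. Put $B=mE[xx^T]$ and $\sigma=\|B\|_F$. If $\sigma=0$, then $z^1=z^2$ and there is nothing to prove.

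Suppose first that $\sigma\ge\lambda\log(e/\alpha)$. The variables $y_j=x(\xi_j)^TBx(\xi_j)/\sigma$ lie in $[0,\lambda]$. Their sum has mean $2\sigma$ and is at most $\|\sum_jx(\xi_j)x(\xi_j)^T\|_F$. Since $e^{-y}\le1-y/2$ on $[0,1]$,
$$\Pr\Big(\sum_jy_j\le\lambda\Big)\le e\prod_jEe^{-y_j/\lambda}\le e^{1-\sigma/\lambda}\le\alpha.$$

Suppose instead that $\sigma<\lambda\log(e/\alpha)$. Let $\Sigma$ be the covariance matrix of $z^1$, and let $\Delta_j$ be the change in $z^1$ when $\xi_j$ is deleted. Efron–Stein, applied to each linear functional of $z^1$, gives $0\preceq\Sigma\preceq\sum_{j\in J_1}E\Delta_j\Delta_j^T$. The entries of the last matrix are dominated in absolute value by those of $B$, so $\|\Sigma\|_F\le\sigma$. The product $(z^1)^Tz^2$ has mean $u=|Ez^1|^2$ and variance
$$\|\Sigma\|_F^2+2(Ez^1)^T\Sigma\,Ez^1\le\sigma(\sigma+2u).$$
By Chebyshev's inequality, it falls below $-\sigma/\alpha$ with probability at most $\sigma(\sigma+2u)/(u+\sigma/\alpha)^2\le\alpha$. ∎

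*Proof of Theorem 1.* Take $b=\beta$, so that $\phi_i$ is a function of $U_i$. Condition on the attributes of all nodes outside $J_1\cup J_2$ and on the ties among those nodes. This fixes $D$, the dictionary, the weights, and $\hat\theta$. For $j\in J_1\cup J_2$, let $\xi_j$ consist of $j$'s attributes and its ties to $K\cup I$. These are conditionally i.i.d. Lemma 1, with $z_i^\ell=\sqrt{\phi_i}\,\hat\theta^TH_i^\ell$, shows that (3) has probability at most $\alpha'$. The levels sum to at most $\alpha$. ∎

### 5.2 A Criterion for Rejection

In §§5.2–5.4 the sequence is regular and $\varepsilon_n=d/\sqrt n\to0$. It suffices to prove each claim along some subsequence of any given subsequence, so we assume $d\to d_\infty\in(0,\infty]$. The index $r$ is fixed as $n\to\infty$, and constants may depend on it.

Let $\mathcal R$ consist of the attributes of the reference nodes and the ties among them. By laws of large numbers and Markov's inequality, there are $\mathcal R$-measurable events, of limiting probability as close to one as we please, on which the following hold.

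- $D=(1+o(1))(1+d\,EW1(C)/6)$, so that $\kappa=m\rho/D$ has a finite positive limit $\kappa_\infty$.
- $m^{-1}\sum_{k\in K}w(\cdot,C_k)\to W1$ in $L^2(F)$.
- The empirical moments of $(Y_k)_{k\in K}$, and the moments of $L(T_j)$ given $\mathcal R$, are bounded for each fixed order. (For walk dictionaries this uses Lemma 3.)

When we invoke Lemma 3 or 4, we include its conclusion in these events. Outside the proofs of those two lemmas, all probabilities in §§5.2–5.4 are conditional on a value of $\mathcal R$ in such an event, and all bounds are uniform over those values.

For $i\in I$, define
$$\nu_i=E[N_i\mid C_i],\qquad a_i=\nu_i^{-1}E\Big[\sum_jA_{ij}Y_j\Bigm|C_i\Big],\qquad X_i=\sum_jA_{ij}(Y_j-a_i),$$
$$e_i=\bar Y_i-a_i,\qquad\mu_i=E[H_i^1\mid C_i],\qquad G_i^\ell=H_i^\ell-\mu_i.$$
Then $\nu_i\asymp d$, and $|a_i|\le\bar a$ for a constant $\bar a$ that does not depend on $r$.

Write $Z=O_*(y)$ if $|Z|/y$ has bounded moments of each order. Conditionally on $i$'s attributes, and uniformly in them,
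$$N_i-\nu_i,\ X_i,\ G_i^\ell=O_*(\sqrt d),\qquad(1+N_i)^{-1}=O_*(1/d),\qquad e_i=O_*(d^{-1/2}). \tag{4}$$
For $N_i$ and $X_i$ this is Rosenthal's inequality. For $G_i^\ell$, reveal the alters one at a time. The martingale differences have norm at most $A_{ij}L(T_j)+O(\rho)$, so the sum of their squared norms is $O_*(d)$. Each moment of order at least two of a Hilbert-valued martingale is bounded by a dimension-free multiple of the same moment of its square function (Burkholder, 1988), which gives the claim. The last two bounds follow from $\Pr(N_i\le\nu_i/2\mid C_i)\le e^{-\nu_i/8}$.

Adding a tie to a non-reference node $j$ changes $\bar Y_i$ by $(Y_j-\bar Y_i)/(1+N_i)=O_*(1/d)$, evaluated without that tie. It changes each $G_i^\ell$ by $O_*(1)$. The bounds (4) also hold when one or two such ties are forced to be present or absent.

Next, use the identity $1/N=1/\nu-(N-\nu)/\nu^2+(N-\nu)^2/(\nu^2N)$. Together with (4) and the bound on $\Pr(N_i=0)$, it gives
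$$e_i=X_i/\nu_i-X_i(N_i-\nu_i)/\nu_i^2+O_*(d^{-3/2}).$$
Given $C_i$, the contributions of $J_1$, of $J_2$ and of the remaining nodes are independent, and $G_i^1,G_i^2$ are centered. Multiply the expansion by $G_i^1(G_i^2)^T$ and take conditional expectations. From the two leading terms, only products of a $J_1$ contribution with a $J_2$ contribution survive. Hence $E[e_iG_i^1(G_i^2)^T\mid C_i]=O(1)$.

The matrix $\Gamma=E[e_iG_i^1(G_i^2)^T]$ is symmetric. For $h=\theta^TH$ and $\tilde h=\tilde\theta^TH$, write $\Gamma(h,\tilde h)=\theta^T\Gamma\tilde\theta$. The same computation gives, for bounded $\theta$,
$$\Gamma(h,h)=-2E\big[\nu_i^{-2}\,\mathrm{Cov}(X_i,h_i^1\mid C_i)\,\mathrm{Cov}(N_i,h_i^1\mid C_i)\big]+O(d^{-1/2}). \tag{5}$$

**Lemma 2.** *Let $\varepsilon_n\le\eta_n\to0$. Suppose that, for one of our dictionaries, some $h=\theta_*^TH$ with $|\theta_*|=O(1)$ satisfies*
$$\sup_c\,(E[h_i^1\mid C_i=c])^2=O(\eta_n),\qquad|\Gamma(h,h)|\gtrsim1.$$
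*Then $\mathrm{rad}(\mathcal I_n)=O_P(\eta_n)$.*

*Proof.* Put $u=\pm1/(s(1+|b|))$ and $t=u(\beta-b)$. Both are at most $(1+|\beta|)/s$ in absolute value, and we take $s\ge1+|\beta|$. Let $g_i=uU_i+ta_i$ and $\Lambda_i=(1+|U_i|+|e_i|)^4$. Then
$$\phi_i=\Phi(g_i+te_i)=\Phi(g_i)+te_i+4tg_i^3e_i+O(t^2e_i^2\Lambda_i). \tag{6}$$
Also $|\phi_i-\Phi(g_i)|\lesssim|te_i|\Lambda_i$ and $\phi_i\lesssim\Lambda_i$. Define $\delta(\theta)^2=m^{-1}\sum_i\phi_i(\theta^T\mu_i)^2$. Steps 1 and 2 show that, uniformly in $|\theta|,|u|,|t|\le1$,
$$Q_{12}(\theta)=\delta(\theta)^2+t\,\theta^T\Gamma\theta+O_P\Big(\delta(\theta)(\sqrt{\varepsilon_n}+|t|)+\varepsilon_n+|t|(|u|+|t|)\Big). \tag{7}$$
The same expansion then holds for $Q_{34}$.

*Step 1: the weights $\Phi(g_i)$.* These are combinations, with bounded coefficients, of finitely many monomials $B_i$ in $U_i$ and $a_i$. Fix one.

Call the attributes of a non-reference node, together with its ties to $K$, its *record*. Let $\bar G_i^\ell$ be the mean of $G_i^\ell$ given all records. Deleting alter $j$ changes this mean by at most $\rho L(T_j)$. So Efron–Stein gives $E[|\bar G_i^\ell|^2\mid C_i]\lesssim m\rho^2\le\varepsilon_n^2$. Given the records, the vectors $G_i^\ell-\bar G_i^\ell$ are centered and independent across $i$.

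Given the egos' attributes, the mean of $(G_i^\ell)^TG_{i'}^\ell$ is therefore $O(d)$ if $i=i'$ and $O(\varepsilon_n^2)$ otherwise. The two groups of alters are conditionally independent, so
$$E\Big\|\frac1m\sum_iB_iG_i^1(G_i^2)^T\Big\|^2\lesssim d^2/m+\varepsilon_n^4\lesssim\varepsilon_n^2.$$

For the cross terms, let $\Pi$ be the orthogonal projection of $\mathbb R^I$ onto the subspace of vectors $(\theta^T\mu_i)_{i\in I}$. It depends only on the egos' locations. Its rank is at most the dimension of $H$, which is $O(n^{1/4})$ for both families. Let $Z$ be the matrix with rows $B_i(G_i^\ell)^T$. Since $\phi_i\ge1$,
$$\Big|\frac1m\sum_iB_i(\theta^T\mu_i)(\theta^TG_i^\ell)\Big|\le\delta(\theta)\,m^{-1/2}\|\Pi Z\|.$$
Split $G_i^\ell$ into $\bar G_i^\ell$ and the remainder. Because $B_i$ has all moments, $E\max_iB_i^2\lesssim n^{1/4}$. Hence
$$E\|\Pi Z\|^2\lesssim m\varepsilon_n^2+d\,E\sum_i\Pi_{ii}B_i^2\lesssim m\varepsilon_n^2+d\sqrt n\lesssim m\varepsilon_n.$$

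*Step 2: the terms containing $e_i$.* By Cauchy–Schwarz and (4), the cross terms with weights $\phi_i-\Phi(g_i)$ are at most a constant times
$$|t|\,\delta(\theta)\Big(m^{-1}\sum_ie_i^2\Lambda_i^2|G_i^\ell|^2\Big)^{1/2}=O_P(|t|\delta(\theta)).$$
The last term of (6), multiplied by $G_i^1(G_i^2)^T$, contributes $O_P(t^2)$.

It remains to treat averages of $F_i=B_ie_iG_i^1(G_i^2)^T$. We have seen that $EF_i=O(1)$, with $EF_i=\Gamma$ when $B_i=1$. We show that the average fluctuates by $O_P(\varepsilon_n)$.

For a non-reference node $j$, let $\Delta_{ij}$ be the difference between the values of $F_i$ with and without the tie $ij$. By (4) and the remarks after it, $\Delta_{ij}=O_*(1)$. Apply Efron–Stein to $\sum_iF_i$. The inputs are the records and the uniform variables that generate ties between non-reference nodes.

- Deleting single ties contributes $O(n^2\rho)=O(nd)$ in total.
- Deleting node $j$ changes the sum by $F_j1\{j\in I\}+\sum_iA_{ij}\Delta_{ij}$. Here $E\|F_j\|^2\lesssim d$, and
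$$E\Big\|\sum_iA_{ij}\Delta_{ij}\Big\|^2\le\sum_iE\big[A_{ij}N_j\|\Delta_{ij}\|^2\big]\le\rho\sum_iE\big[(1+N_j-A_{ij})\|\Delta_{ij}\|^2\big]\lesssim d^2.$$

The variance of the sum is thus $O(nd^2)$, and (7) follows.

*Step 3: the first condition in (3).* We have $\phi_i\phi_{i'}\lesssim\Lambda_i^2+\Lambda_{i'}^2$. So, uniformly in $b$, the squared norm in (3) is at most a constant times
$$\sum_{i,i',j,j'}\Lambda_i^2L(T_j)^2L(T_{j'})^2A_{ij}A_{ij'}A_{i'j}A_{i'j'}.$$
A term with $k$ distinct ties has mean $O(\rho^k)$. The total mean is $O(n^2\rho+n^3\rho^2+n^4\rho^4)=O(nd^2)$. For a large fixed $\tau$, the condition therefore holds for all $b$ with probability as close to one as we please.

*Step 4: the second condition in (3).* Rescale so that $|\theta_*|\le1$ and $|\theta_*^T\Gamma\theta_*|\ge\gamma>0$. For each $b$, choose the sign for which $t\,\theta_*^T\Gamma\theta_*\le-\gamma|t|$. Work on an event of high probability on which $m^{-1}\sum_i\Lambda_i$ and the random constants in (7) are bounded.

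Let $\iota>0$ be small. Take $s$ so large that $|u|,|t|\le\iota^2$, and consider any $b$ with $|t|\ge\eta_n/\iota^2$. The remainder in (7) is then $O(\iota)(\delta(\theta)^2+|t|)$, and $\delta(\theta_*)^2=O(\iota^2|t|)$. For small $\iota$, it follows that
$$Q_{34}(\hat\theta)\le Q_{34}(\theta_*)\le-\gamma|t|/2.$$
Since $\|\Gamma\|=O(1)$, the expansion of $Q_{34}(\hat\theta)$ now forces $\delta(\hat\theta)^2=O(|t|)$. Therefore
$$Q_{12}(\hat\theta)\le Q_{34}(\hat\theta)+O(\iota|t|)\le-\gamma|t|/4.$$
So $b$ is rejected once $|t|$ exceeds a large constant times $\eta_n$. Finally, $|t|\ge\min(1,|b-\beta|)/(s(2+|\beta|))$. ∎

### 5.3 Latent Communities and Bounded Degree

In this subsection $f(c,y)=y\,W1(c)$. The kernel of $W$ contains $f-E[f\mid C]$, which is non-zero. So the projection $f_{\ker}$ of $f$ onto that kernel is non-zero.

**Lemma 3.** *The walk marks have bounded moments of each order. For each polynomial $\pi$ of degree at most $r$, there is a linear function $v_j$ of $T_j$, with $\mathcal R$-measurable coefficients of size $O_P(1)$, such that $E[v_j\mid C_j,Y_j,\mathcal R]$ is within $O_P(n^{-1/2})$ of $\pi(W)f$ in $L^2$.*

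*Proof.* Let $\tilde V_j^l=(D/(m'\rho))^{l+1}V_j^l$. These variables obey the same recursion with $m'\rho$ in place of $D$. Rosenthal's inequality and induction on $l$ show that they have bounded moments. The same holds for $V_j^l$ on the events of §5.2, where $D\asymp m'\rho$, and that is the sense in which we use the first assertion.

Let $f_l(c,y)$ be the mean of $\tilde V_j^l$ given $(C_j,Y_j)=(c,y)$ and the attributes and ties within layers $0,\dots,l$. Then
$$f_0(c,y)=\frac y{m'}\sum_{k\in K_0}w(c,C_k),\qquad f_l(c,y)=\frac1{m'}\sum_{k\in K_l}w(c,C_k)\tilde V_k^{l-1}.$$
Given the earlier layers, the summands of $f_l$ are i.i.d. with mean $Wf_{l-1}(c)$. So $E\|f_0-f\|^2$ and $E\|f_l-Wf_{l-1}\|^2$ are $O(1/n)$, and hence $\|f_l-W^lf\|=O_P(n^{-1/2})$. Take $v_j=\sum_l\pi_l\tilde V_j^l$, where the $\pi_l$ are the coefficients of $\pi$. ∎

*Proof of Theorem 2.* We construct two nearly centered statistics $h,\tilde h$ with $\Gamma(h,\tilde h)$ bounded away from zero.

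*Step 1: a statistic of behavior.* The operator $W$ has finite rank. Let $\pi$ vanish at its non-zero eigenvalues, with $\pi(0)=1$, so that $\pi(W)f=f_{\ker}$. Put $h_i^\ell=\sum_{j\in J_\ell}A_{ij}v_j$ and $\gamma=W(Yf_{\ker})$. By Lemma 3, for every block $c$,
$$E[h_i^1\mid C_i=c]=m\rho\,E[w(c,C_j)v_j]=O(\varepsilon_n),\qquad E[w(c,C_j)v_jY_j]\to\gamma(c). \tag{8}$$
Moreover $E\gamma(C)=\langle f_{\ker},f\rangle>0$. Let $x_1,\dots,x_k$ be the distinct values of $W1$, and let $\gamma_a=E[\gamma(C)1\{W1(C)=x_a\}]$. These numbers are not all zero.

*Step 2: a statistic of degree.* For a rational $\lambda\in[0,1/2]$, to be chosen below, put
$$\psi_n(y)=e^{-\lambda\kappa y}\prod_{a=1}^k\big(e^{-\kappa y/(2k)}-e^{-\kappa x_a/(2k)}\big).$$
Let $\psi$ be its limit as $\kappa\to\kappa_\infty$. Take $r\ge\deg\pi$ to be a common multiple of $2k$ and the denominator of $\lambda$. Then $\psi_n(y)=\sum_{l=0}^r\vartheta_le^{-l\kappa y/r}$ with bounded $\vartheta_l$. Put
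$$\tilde h=D\sum_l\vartheta_l\Big(1-\frac l{rD}\Big)^S.$$

Condition on $C_i=c$, and write $x=W1(c)$. The number $S$ of $i$'s neighbors in $J_2$ is binomial with parameters $m$ and $\rho x$. For $z\in[0,1]$,
$$E\Big[z^S\Big(1-\frac l{rD}\Big)^S\Big]=E[z^S]\Big(1-\frac{l\kappa xz}{rm(1-\rho x+\rho xz)}\Big)^m.$$
It follows that
$$E[z^S\tilde h_i^2]=D\,E[z^S]\,\{\psi_n(xz)+O(\rho)\}. \tag{9}$$
(As throughout, the superscript on $\tilde h_i^2$ names the group $J_2$.) Since $\psi_n(x)=0$, taking $z=1$ shows that the conditional mean of $\tilde h$ is $O(\varepsilon_n^2)$.

*Step 3: their interaction.* Both conditional means tend to zero, so (4) gives $\Gamma(h,\tilde h)=E[e_ih_i^1\tilde h_i^2]+o(1)$. Expand $h_i^1$ over $j\in J_1$. When $A_{ij}=1$, we have $e_i=(Y_j-a_i+X')/(1+N')$, where $X',N'$ are $X_i,N_i$ with node $j$ omitted. Given $C_i=c$,
$$E[e_ih_i^1\tilde h_i^2]=m\rho\,E[w(c,C_j)v_jY_j]\,E\frac{\tilde h_i^2}{1+N'}+m\rho\,E[w(c,C_j)v_j]\,E\frac{(X'-a_i)\tilde h_i^2}{1+N'}.$$
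The second term is $O(\varepsilon_n)$, by (4) and (8). For the first, use $(1+N')^{-1}=\int_0^1z^{N'}dz$ and (9):
$$m\rho\,E\frac{\tilde h_i^2}{1+N'}=m\rho D\int_0^1E[z^{N'}]\,\psi_n(xz)\,dz+O(\varepsilon_n^2).$$

Substitute $z=1-y/d$. Then $E[z^{N'}]\to e^{-xy}$, with an exponentially decaying bound uniform in $n$, and $|d\,\psi_n(xz)|\lesssim y$. By dominated convergence, the last display tends to $\lim(m\rho D/d^2)>0$ times
$$\Psi(x)=\begin{cases}\dfrac{d_\infty^2}x\displaystyle\int_0^xe^{-d_\infty(x-y)}\psi(y)\,dy,&d_\infty<\infty,\\[2mm]-\psi'(x)/x,&d_\infty=\infty.\end{cases}$$
Thus $\Gamma(h,\tilde h)$ tends to a positive multiple of $\sum_a\gamma_a\Psi(x_a)$.

Write $\psi(y)=e^{-\lambda\kappa_\infty y}\psi_0(y)$. The zeros of $\psi_0$ are the $x_a$, and they are simple. The sum $\sum_a\gamma_a\Psi(x_a)$ is the Laplace transform, at $\lambda\kappa_\infty$, of a signed measure on $[0,1]$ that depends on neither $\lambda$ nor $r$. If $d_\infty=\infty$, this measure has atoms $-\gamma_a\psi_0'(x_a)/x_a$. Otherwise it has density
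$$d_\infty^2\,\psi_0(y)\sum_a\gamma_ax_a^{-1}e^{-d_\infty(x_a-y)}1\{y<x_a\},$$
which is non-zero just to the left of the largest $x_a$ with $\gamma_a\ne0$. In both cases the measure is non-zero. Its transform is analytic and not identically zero, so it is non-zero at some rational $\lambda\in[0,1/2]$. Choose that $\lambda$.

Finally, $\Gamma(h+\tilde h,h+\tilde h)-\Gamma(h-\tilde h,h-\tilde h)=4\Gamma(h,\tilde h)$. So one of $h\pm\tilde h$ satisfies Lemma 2 with $\eta_n=\varepsilon_n$. ∎

*Proof of Proposition 1.* Here $d_\infty<\infty$. Keep $u,t$ from the proof of Lemma 2. The Efron–Stein bound of its Step 2 now applies to $H_i^1(H_i^2)^T$ times any monomial in $U_i$ and $\bar Y_i$, because every factor is $O_*(1)$. So for a fixed walk dictionary, $Q_{12}$ and $Q_{34}$ are within $o_P(1)$ of their common mean, uniformly in $\theta$ and $b$. Step 3 of that proof still applies, and the critical value for $Q_{12}$ tends to zero.

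Fix $\eta\in(0,1)$. It suffices to find $r$, $s$ and a bounded $\theta$ for which that mean is below a negative constant whenever $|b-\beta|\ge\eta$. We use the sign that makes $t\le-\eta/(s(2+|\beta|))$.

Take $\pi(x)=(1-x^2)^k$, $r=2k$, and $v^*=\pi(W)f$. The spectral theorem gives
$$\|v^*\|\le\|f\|,\qquad\|Wv^*\|\le k^{-1/2}\|f\|,\qquad\langle v^*,f\rangle\ge\|f_{\ker}\|^2.$$
Let $h$ be the sum of the $v_j$ over neighbors, as before, and let $\tilde h=1+6S$. We claim that, with implied constants independent of $k$ and $s$,
$$E[\phi_i\tilde h_i^1\tilde h_i^2]=O(1),\qquad E[\phi_ih_i^1h_i^2]=O(s^{-4}+k^{-1/2})+o(1),$$
$$E[\phi_ih_i^1\tilde h_i^2]=\tfrac16\,t\,d_\infty\langle v^*,f\rangle+O(s^{-4}+k^{-1/2})+o(1).$$

The first bound is immediate. For the others, expand each $h$ over its alters and force the corresponding ties. By Lemma 3, we may replace each $v_j$ by $v^*(C_j,Y_j)$ at a cost of $o(1)$. The quartic part of $\Phi$ contributes $O(s^{-4})$, by Cauchy–Schwarz. The rest of $\Phi$ is affine in the behaviors of the forced alters. Any term that omits the behavior of one of them contains a factor $Wv^*(C_i)$, and so is $O(k^{-1/2})$.

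The only remaining term belongs to the third expectation, and it equals
$$t\,m\rho\,E\Big[W(Yv^*)(C_i)\,\frac{1+6S}{1+N'}\Big].$$
In the limit, given $C_i$, the count $N'$ is Poisson, and $S$ given $N'$ is binomial with success probability $1/6$. The bounded ratio therefore has conditional mean tending to one. Since $EW(Yv^*)(C)=\langle v^*,f\rangle$, the claim follows.

Now use the statistic $h+(c\eta/s)\tilde h$, with $c>0$ a small constant. Its mean criterion is at most $-c'\eta^2s^{-2}+O(s^{-4}+k^{-1/2})+o(1)$, where $c'>0$ does not depend on $k$ or $s$. Choose $s$ large, then $k$, then $\tau$. ∎

### 5.4 Continuous Latent Space

Here $d\to\infty$, so $\kappa_\infty=1/EW1(C)\ge1$. We take $r$ large enough that $1/(2r)\le\kappa/r\le1/2$ for large $n$. A quantity is *negligible* if it is $O(d^{-M})$ for every $M$.

**Lemma 4.** *Assume (L1), and fix a tolerance $\iota>0$. For every sufficiently large $r$, the following holds on $\mathcal R$-measurable events of probability tending to one. There is a function $\hat C_j$ of $j$'s label such that $\sup_c\Pr(\mathrm{dist}(\hat C_j,c)>\iota\mid C_j=c,\mathcal R)$ is negligible.*

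*Proof.* Let $f=w(c,\cdot)-w(c',\cdot)$. Then $Wf$ is continuous and $Wf(c)-Wf(c')=\|f\|^2$, so $\|Wf\|>0$ whenever $c\ne c'$. By dominated convergence, the map $c\mapsto w(c,\cdot)$ is continuous into $L^2(F)$. Compactness gives a constant $\gamma>0$ with $\|Wf\|\ge\gamma$ whenever $\mathrm{dist}(c,c')\ge\iota$.

Give $\mathbb R^K$ the root-mean-square norm $\|\cdot\|_K$, and let $W_K=(w(C_k,C_{k'})/m)_{k,k'\in K}$. The law of large numbers for V-statistics gives $\|W_Kf\|_K\to\|Wf\|$ for each pair $c,c'$. The convergence is uniform over pairs, by a finite net and the fact that
$$E\sup_{\mathrm{dist}(c,c')<y}|w(c,C)-w(c',C)|^2\to0\quad\text{as }y\to0.$$

We now use Theorem 2.1 of Le, Levina and Vershynin (2017). It concerns a graph on $m$ nodes with independent ties, with $d_0$ equal to $m$ times the largest tie probability. With probability at least $1-1/m$, deleting the ties of any set of at most $10m/d_0$ nodes leaves an adjacency matrix within $O(\sqrt{d_0}+\sqrt{d_1})$ of the original mean in operator norm, where $d_1$ is the new maximum degree.

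In our case $d_0\le m\rho$ and $D_r\ge2m\rho$. The expected number of nodes of degree above $2m\rho$ is at most $me^{-m\rho/3}=o(1/\rho)$. Hence $A^\circ/(m\rho)-W_K\to0$ in operator norm, in probability.

Since $\|W_K\|_F\le1$, the $(r+1)$st singular value of $A^\circ/(m\rho)$ is at most $r^{-1/2}+o_P(1)$. If $\Pi$ projects onto the $r$ chosen eigenvectors, it follows that
$$\|W_Kf\|_K\le\|\Pi f\|_K+r^{-1/2}+o_P(1).$$
Clipping changes each eigenvector by at most $1/r$ in mean absolute value, and $|f|\le1$. Let $g(c)\in[-1/2,1/2]^r$ be the conditional mean of the embedding of an alter at $c$. For $\mathrm{dist}(c,c')\ge\iota$, we obtain
$$|g(c)-g(c')|\ge\frac1{2r}\big(\gamma-2r^{-1/2}-o_P(1)\big),$$
which exceeds $3r^{-3/2}$ for large $r$.

By Bernstein's inequality, the embedding lies within $r^{-3/2}$ of $g(c)$ except with negligible probability. Each cell has diameter $r^{-3/2}$. Let $\hat C_j$ be any point whose image under $g$ is within $r^{-3/2}$ of $j$'s cell, if such a point exists, and arbitrary otherwise. Outside the negligible event, $|g(\hat C_j)-g(c)|\le3r^{-3/2}$. ∎

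The function $\hat C_j$ is used only in the analysis. The procedure does not need to know it.

Define $x(c)\in[0,1]^R$ by $x_T(c)=(\kappa/r)\,E[w(c,C_j)1\{T_j=T\}]$. The next lemma shows that the dictionary estimates every smooth function of $x(c)$ almost without bias.

**Lemma 5.** *Let $\psi:\mathbb R^R\to\mathbb R$ be $2\pi$-periodic in each coordinate, with derivatives of each order bounded uniformly in $n$. There is $h=\theta^TH$ with $|\theta|=O(1)$ such that, uniformly in $c$, for every $M$, and for $y_j=1$ or $y_j=Y_j$,*
$$E[h_i^1\mid C_i=c]=D_r\psi(x(c))+O(d^{-M}+\rho),$$
$$\mathrm{Cov}\Big(\sum_jA_{ij}y_j,\ h_i^1\Bigm|C_i=c\Big)=m\rho\,E\big[w(c,C_j)\,y_j\,\partial_{T_j}\psi(x(c))\big]+o(d).$$

*Proof.* Given $C_i=c$, the variable $\zeta_\omega$ is a product of $m$ i.i.d. factors $1+\mathrm iA_{ij}\omega_{T_j}/D_r$, each with mean $1+\mathrm i\,\omega^Tx/m$. Hence
$$E\zeta_\omega=(1+\mathrm i\,\omega^Tx/m)^m=e^{\mathrm i\omega^Tx}+O(|\omega|^2/n),$$
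$$\begin{aligned}D_r\,\mathrm{Cov}\Big(\sum_jA_{ij}y_j,\zeta_\omega\Big)&=\mathrm i\,m\,\mathrm{Cov}(A_{ij}y_j,A_{ij}\omega_{T_j})\,(1+\mathrm i\,\omega^Tx/m)^{m-1}\\&=m\rho\big\{E[w(c,C_j)y_j\,\mathrm i\omega_{T_j}]\,e^{\mathrm i\omega^Tx}+O(\rho(1+|\omega|)^3)\big\}.\end{aligned}$$

With $S$ neighbors in the group, $|\zeta_\omega|^2\le\exp(SD_r^{-3/2})$. The truncation at modulus $2$ therefore acts only when $S>D_r^{3/2}$. Its effect is negligible, because
$$E\big[|\zeta_\omega|^21\{S>D_r^{3/2}\}\big]\le Ee^{2S-D_r^{3/2}}\le e^{O(d)-D_r^{3/2}}.$$
Let $h$ be $D_r$ times the combination of the truncated $\zeta_\omega$ whose coefficients are the Fourier coefficients of $\psi$. These decay faster than any power of $|\omega|$. So $\theta$ is bounded, the errors above are summable, and the omitted frequencies are negligible. ∎

*Proof of Theorem 3.* Proposition 1 handles $d_\infty<\infty$, so let $d\to\infty$. We construct a smooth $\psi$ that nearly vanishes at every $x(c)$ but has a suitable gradient there.

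*Step 1: local coordinates.* On the event $C\in O'$, the variables $w_0(C),\dots,w_q(C),Yw_0(C)$ are linearly independent, by (L2) and $\mathrm{Var}(Y\mid C)>0$. Continuous functions with compact support in $O'\times\mathbb R$ are dense in the corresponding $L^2$ space. So there are such functions $f_0,\dots,f_q$ with
$$\langle f_a,w_{a'}\rangle=1\{a=a'\}\quad(0\le a,a'\le q),\qquad\langle f_0,Yw_0\rangle=\bar a+1.$$
Let $\hat f_a(T_j)$ be $f_a$ evaluated at $\hat C_j$ and the rounded behavior of $j$. For $c\in O$, put
$$g_a(c)=E[w(c,C_j)\hat f_a(T_j)1\{C_j\in O'\}],\qquad g=(g_1,\dots,g_q).$$
These functions have bounded derivatives of each order. Define the linear forms $l_a(x)=(r/\kappa)\sum_T\hat f_a(T)x_T$. Suppose the tolerance in Lemma 4 is smaller than the distance from the supports of the $f_a$ to the complement of $O'$. Then $l_a(x(c))-g_a(c)$ is negligible.

Fix a small $\eta>0$. By continuity, we can choose a ball $O_1\subset O$ about $c_0$ such that, for every sufficiently small tolerance and all large $r$ and $n$, each of
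$$|g_0-1|,\quad|g|,\quad|\nabla g_0|,\quad\|\nabla g-\mathrm{Id}\|,\quad\big|E[w(\cdot,C_j)Y_j\hat f_0(T_j)]-\bar a-1\big|$$
is at most $\eta$ on $O_1$. Let $O_2$ be the concentric ball of one eighth the radius.

For $\eta\le1/2$, the map $g$ is a diffeomorphism on $O_1$. Its image contains the ball about $g(c_0)$ of half the radius of $O_1$, while $g(O_2)$ lies in the concentric ball of one quarter of that radius. Multiply $g_0\circ g^{-1}$ by a smooth cutoff between these two balls. This gives a function $\Upsilon$ on $\mathbb R^q$, with bounded derivatives of each order, such that on $O_2$,
$$g_0=\Upsilon(g),\qquad|\nabla\Upsilon(g)|\le2\eta.$$
If $q=0$, then $\Upsilon$ is the constant $g_0(c_0)$.

*Step 2: isolating the patch.* Let $k_c=w(c,\cdot)-w(c_0,\cdot)$. The set $\{k_c:c\notin O_2\}$ is compact in $L^2(F)$ and does not contain zero. So there are $\gamma>0$ and finitely many points $c'$ such that every $c\notin O_2$ has $\langle k_c,k_{c'}\rangle\ge2\gamma$ for one of them.

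These finitely many functions $k_{c'}$ are uniformly continuous. For a small enough tolerance and large $n$, therefore, $E[k_c(C_j)k_{c'}(\hat C_j)]\ge\gamma$. Now fix the tolerance and $r$. The last expectation is a bounded linear form in $x(c)-x(c_0)$, so $|x(c)-x(c_0)|$ is bounded away from zero off $O_2$.

Choose a smooth bump function $\chi$, with values in $[0,1]$ and a fixed radius smaller than both that bound and one, which equals one on a fixed ball about $x(c_0)$. Then $\chi(x(c))$ and $\nabla\chi(x(c))$ vanish off $O_2$. Since $|x(c)-x(c_0)|\le\|k_c\|$, we also have $\chi(x(c))=1$ on a fixed neighborhood of $c_0$. That neighborhood has positive probability.

*Step 3: the statistic.* Put
$$\psi=\chi\cdot\{l_0-\Upsilon(l_1,\dots,l_q)\},$$
and extend it periodically, which does not change it on $[0,1]^R$. By Steps 1 and 2, $\psi(x(c))$ is negligible, uniformly in $c$. Up to a negligible error, $\partial_T\psi(x(c))$ is zero off $O_2$, and on $O_2$ it equals
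$$\frac r\kappa\,\chi(x(c))\Big\{\hat f_0(T)-\sum_{a=1}^q\partial_a\Upsilon(g(c))\hat f_a(T)\Big\}.$$

Let $h$ be given by Lemma 5. Its conditional mean is $O(d^{-M}+\rho)$, and
$$\mathrm{Cov}(N_i,h_i^1\mid C_i)=D_r\,\chi(x(C_i))\{1+O(\eta)\}+o(d),$$
$$\mathrm{Cov}(X_i,h_i^1\mid C_i)=D_r\,\chi(x(C_i))\{\bar a+1-a_i+O(\eta)\}+o(d).$$
The constants in $O(\eta)$ depend only on the $f_a$, $\bar a$ and $E|Y|$. So $\eta$ can be chosen at the outset to make both expressions in braces at least $1/2$. Then (5) gives $\Gamma(h,h)\le-c''$ for a constant $c''>0$ and all large $n$. Apply Lemma 2 with $\eta_n=\varepsilon_n+d^{-M}$. ∎

### 5.5 The Lower Bound

*Proof of Theorem 4.* Rescale both waves so that $\epsilon$ has variance one, and call the given model $P$. In this proof, put
$$x_i=W1(C_i),\qquad\nu_i=(n-1)\rho x_i,\qquad a_i=WY(C_i)/x_i,\qquad e_i=\bar Y_i-a_i.$$
Also put $\sigma_i^2=E[w(C_i,C_j)(Y_j-a_i)^2\mid C_i]/x_i$ for $j\ne i$, and $V=E[\sigma_1^2/\nu_1]$.

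*Step 1: an alternative with less influence and more homophily.* Let $0<\Delta\le1$. Under $P'$, draw $(C_i,Y_i,U_i^0)$ as before, and draw independent standard normals $Z_i$. Set
$$t_{ij}=\Delta Z_i(Y_j-a_i)/\nu_i+\Delta Z_j(Y_i-a_j)/\nu_j.$$
Choose a constant $t_0\in(0,1/2)$ with $p\le1-2t_0$, and let $\bar t_{ij}$ be $t_{ij}$ clipped to $[-t_0,t_0]$. Form ties with probabilities $p(C_i,C_j)(1+\bar t_{ij})$, and let
$$Y_i'=(\beta-\Delta)\bar Y_i+U_i^0+\Delta a_i+Z_i. \tag{10}$$
This model belongs to $\mathcal P_n$, with location $(C_i,Y_i,Z_i)$ and influence coefficient $\beta-\Delta$.

Equation (10) also holds under $P$ if there we define $Z_i=\epsilon_i+\Delta e_i$. It therefore suffices to compare the two laws of $(C,Y,U^0,Z,A)$. Writing $\mathrm{kl}$ for the divergence between Bernoulli laws and $p_{12}=p(C_1,C_2)$, we have
$$\mathrm{KL}(P'\|P)=\binom n2E'\,\mathrm{kl}\big(p_{12}(1+\bar t_{12}),p_{12}\big)-n\Delta E'[Z_1e_1]+\frac{n\Delta^2}2E'[e_1^2]. \tag{11}$$

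*Step 2: the ties.* For $|t|\le t_0$, Taylor's theorem gives $\mathrm{kl}(p(1+t),p)\le\frac12pt^2\{1+O(|t|+\rho)\}$. Use $|\bar t_{12}|\le|t_{12}|$ and the independence of $Z_1$ and $Z_2$. The first term of (11) is then at most
$$\tfrac12n\Delta^2V+O(n\Delta^3/d^2+\Delta^2).$$

*Step 3: the outcomes.* Work under $P'$, and condition on $(C_1,Y_1,Z_1)$. Here $\tilde O$ allows a factor polynomial in $|Y_1|$ and $|Z_1|$. The degree $N_1$ is binomial with parameters $n-1$ and $\rho x'$, where $x'=E[w(C_1,C_2)(1+\bar t_{12})]\ge x_1/2$. Given $N_1$, the neighbors' behaviors are i.i.d.

By the definition of $a_1$, and because $Z_2$ is centered,
$$E[w(C_1,C_2)t_{12}]=0,\qquad E[w(C_1,C_2)t_{12}(Y_2-a_1)]=\Delta Z_1x_1\sigma_1^2/\nu_1.$$
Since $|\bar t-t|\le t^2/t_0$, it follows that $x'=x_1+\tilde O(\Delta^2/d^2)$. A neighbor's behavior, minus $a_1$, then has mean
$$\mu=\Delta Z_1\sigma_1^2/\nu_1+\tilde O(\Delta^2/d^2)$$
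and second moment $\sigma_1^2+\tilde O(1/d)$. The probability of isolation, $\pi_0=(1-\rho x')^{n-1}$, is exponentially small in $d$. It equals $(1-\rho x_1)^{n-1}+\tilde O(\Delta^2/d^2)$.

The conditional mean of $e_1$ is $\mu(1-\pi_0)-a_1\pi_0$. Multiply by $Z_1$ and integrate. The term $Z_1a_1(1-\rho x_1)^{n-1}$ has mean zero, so
$$E'[Z_1e_1]=\Delta V+O(\Delta/d^2).$$

A binomial variable $N$ with mean $\nu$ satisfies
$$E\frac{1\{N>0\}}N\le E\Big[\frac1{N+1}+\frac3{(N+1)(N+2)}\Big]\le\frac1\nu+\frac3{\nu^2}.$$
The conditional second moment of $e_1$ is therefore at most $\mu^2+\sigma_1^2/\nu_1+\tilde O(d^{-2})+a_1^2\pi_0$. Hence $E'[e_1^2]\le V+O(d^{-2})$.

*Step 4: cancellation.* The leading terms of (11) sum to $n\Delta^2V(\frac12-1+\frac12)=0$. This leaves
$$\mathrm{KL}(P'\|P)\lesssim\Delta^2(1+n/d^2).$$
Take $\Delta=c\min(1,d/\sqrt n)$. For small $c$, Pinsker's inequality makes the total variation distance at most $\eta$. An honest set contains $\beta-\Delta$ with probability at least $1-\alpha$ under $P'$, and so with probability at least $1-\alpha-\eta$ under $P$. It also contains $\beta$ with probability at least $1-\alpha$ under $P$. ∎

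*Remark:* If the ties are left unchanged, the first two terms of (11) vanish and the divergence is $O(n\Delta^2/d)$. In a block model, (10) then alters only $\beta$ and the block intercepts. For $d\asymp n$ and a small fixed $\Delta$, the two models cannot be consistently distinguished, even when $C$ is observed. This proves the note after Theorem 4.
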